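# A short proof of the In-and-Out theorem for sampling convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kook, Vempala and Zhang proved that the In-and-Out walk samples a convex body in Rényi divergence from a warm start, with a number of membership queries nearly quadratic in the dimension. We prove their theorem from two lemmas of a few lines each, for the same algorithm and step size. The main simplification is a single integral that controls both the cost and the failure probability. It also removes four logarithmic factors from their query bound.

## 1. The theorem

Let $K\subset\mathbb R^d$ be a convex body containing a unit ball $B$, which we may take to be centred at $0$. Let $\pi$ be the uniform distribution on $K$, and let $\Lambda$ be the largest eigenvalue of its covariance matrix.

A law is *$M$-warm* if its density with respect to $\pi$ is at most $M$. The Rényi divergence of order $q$ is
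$$R_q(\nu\|\pi)=\frac1{q-1}\log\int\Big(\frac{d\nu}{d\pi}\Big)^q d\pi .$$
Let $C$ be any constant for which $\pi$ satisfies the Poincaré inequality
$$\operatorname{Var}_\pi u\le C\int|\nabla u|^2\,d\pi\qquad\text{for all smooth }u:\mathbb R^d\to\mathbb R .$$

**In-and-Out** [KVZ] has a step size $h$ and a cap $N$. Starting from $x_0$, it does the following for $k=1,\dots,m$.

1. Draw $y_k\sim\mathcal N(x_{k-1},hI)$.
2. Draw independent proposals from $\mathcal N(y_k,hI)$ until one lies in $K$, and call it $x_k$. If $N$ proposals all miss $K$, stop and declare failure.

Each proposal costs one membership query.

**Theorem.** Let $\varepsilon,\eta\in(0,\frac12)$ and $q\ge2$, and let $x_0$ have an $M$-warm law. Set
$$A=(1+d^2C)\log\frac{qM^q}{\varepsilon},\qquad m=\Big\lceil 2A\log\frac{9AM}{\eta}\Big\rceil,\qquad Z=\frac{9mM}{\eta},\qquad h=\frac1{2d^2\log Z},$$
and let $N$ be any integer in $[Z,Z^3]$. Then:

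- **(a)** The expected total number of queries is at most $9Mm$.
- **(b)** The algorithm succeeds with probability at least $1-\eta$.
- **(c)** The law $\nu$ of $x_m$, conditioned on success, satisfies $R_q(\nu\|\pi)\le\varepsilon+4\eta$.
- **(d)** The constant $C$ can be chosen so that
$$m=\widetilde O\Big(qd^2\Lambda\log^2\frac{M}{\eta\varepsilon}\Big),\qquad 9Mm=\widetilde O\Big(qMd^2\Lambda\log^2\frac1{\eta\varepsilon}\Big).$$

As in [KVZ], $\widetilde O(b)$ means $O(b\operatorname{polylog}b)$.

This contains the main theorem of [KVZ], whose isotropic case is $\Lambda=1$. That theorem has the same step size, failure probability, accuracy and iteration bound, and its query bound has $\log^6$ where ours has $\log^2$. Their cap $Z\log^4Z$ lies in our range. Their separate log-Sobolev results for arbitrary starting points are not treated here.

The proof of (a)–(c) is self-contained. Part (d) substitutes Klartag's bound for $C$, exactly as [KVZ] do. The appendix shows that any proof of a bound in terms of $\Lambda$ must use or reprove an estimate of this kind.

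## 2. Previous proofs and what is new

Without the cap, In-and-Out is the proximal sampler of Lee, Shen and Tian [LST]. Its analysis has two parts.

**Mixing.** Chen, Chewi, Salim and Wibisono [CCSW] proved contraction by differentiating divergences along the heat flow. The proof in [KVZ] follows them. It imports a de Bruijn identity of Klartag and Ordentlich [KO], a Rényi form of the Poincaré inequality, and a bound on Poincaré constants of convolutions. It then solves a differential inequality in two regimes.

The $\chi^2$ contraction can also be stated as a bound on maximal correlation [KO, Theorem 1.1]. Chen, Liu and Yang [CLY, Theorem 2.3] recently used maximal correlation in place of heat-flow dissipation to analyse the uncapped chain.

**Rejection sampling.** This is the part specific to convex bodies. The proof in [KVZ] has four stages:

1. It bounds the probability that $y_k$ is far from $K$, using the co-area formula and integration by parts.
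2. It splits space into three regions to bound the failure probability.
3. It splits space into two regions to bound the cost.
4. It tunes the thresholds that define these regions.

The later analyses I know build on this scheme. Kook and Vempala [KV1, Lemma 2.4] import the tail bound of stage 1 to handle weaker warm starts, and their later bound [KV2, Theorem 1.1] still has $\log^6(1/\varepsilon)$. Vempala and Wibisono [VW] adapt the scheme to nonconvex bodies. For convex bodies they obtain $\log^4(1/\varepsilon)$, but with $d^3$ in place of $d^2$.

Thus the simplest proof I know how to assemble from the literature is a spectral gap bound followed by these four stages.

**What is new.** Lemma 2 below replaces all four stages. It rests on two observations.

- In stationarity, the density of $y_k$ is proportional to the acceptance probability $\ell$. So the cost of a step is at most $\int\min(1,N\ell)/\operatorname{vol}K$, and this integral can be bounded directly through the level sets of $\ell$.
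- A failed run makes at least $N$ queries. So the failure bound follows from the cost bound by Markov's inequality.

No tail bound for $y_k$, surface area or splitting of space is needed. The cost per step is at most $9M$, compared with the $O(M\log^4Z)$ stated in [KVZ].

I claim no novelty for the mixing bound, Lemma 1. Its proof below combines the covariance identity for two-block Gibbs samplers [LWK] with the classical Gaussian reverse Poincaré inequality (see [Ca]), and derives both. Because the start is warm, Taylor's theorem then gives every Rényi order, so none of the heat-flow tools is needed. The half-space and dilation bounds inside Lemma 2, and the final conditioning step, also appear in [KVZ].

## 3. The proof

### Setup

Run the chain without the cap, and let $T_k$ be the number of proposals in step $k$. The capped algorithm follows this run until some $T_k$ exceeds $N$, and succeeds if none does. From now on $x_k$ denotes the uncapped chain.

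Let $X\sim\pi$ and $G\sim\mathcal N(0,I)$ be independent, and put $Y=X+\sqrt h\,G$. Let $\gamma$ be the density of $\mathcal N(0,hI)$. A proposal from $y$ is accepted with probability
$$\ell(y)=\int_K\gamma(x-y)\,dx>0 .$$
The pair $(X,Y)$ has density $\mathbf 1_K(x)\gamma(x-y)/\operatorname{vol}K$. Hence $Y$ has density $\ell/\operatorname{vol}K$, and the accepted proposal from $y$ has the law of $X$ given $Y=y$.

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$. For a bounded measurable $f$ on $K$, define two bounded functions on $\mathbb R^d$:
$$\hat f(y)=\mathbb E[f(X)\mid Y=y],\qquad Pf(x)=\mathbb E\,\hat f(x+\sqrt h\,G).$$
Then $P$ is the transition operator of the chain, and
$$\langle g,Pf\rangle=\mathbb E\big[g(X)\hat f(Y)\big]=\mathbb E\big[\hat g(Y)\hat f(Y)\big].\tag{1}$$
So $P$ is symmetric. It follows that $P$ preserves $\pi$-means, and that $x_k$ has density $f_k=P^kf_0$ with respect to $\pi$, where $f_0$ is the density of $x_0$. Since $P$ takes averages, $0\le f_k\le M$ for all $k$.

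### Two lemmas

**Lemma 1 (mixing).** If $f$ is bounded and $\int f\,d\pi=0$, then $\|Pf\|\le(1+h/C)^{-1}\|f\|$.

*Proof.* The function $Pf=\hat f*\gamma$ is smooth, and differentiating $\gamma$ gives
$$\sqrt h\,\nabla Pf(x)=\mathbb E\big[G\,\hat f(x+\sqrt h\,G)\big].$$
The random variables $1,G_1,\dots,G_d$ are orthonormal. So Bessel's inequality gives, for every $x$,
$$Pf(x)^2+h|\nabla Pf(x)|^2\le\mathbb E\,\hat f(x+\sqrt h\,G)^2 .$$
Integrate over $x\sim\pi$. Apply the Poincaré inequality to the mean-zero function $Pf$ on the left, and (1) on the right:
$$(1+h/C)\,\|Pf\|^2\le\mathbb E\,\hat f(Y)^2=\langle f,Pf\rangle\le\|f\|\,\|Pf\| .\qquad\blacksquare$$

**Lemma 2 (cost).** Let $T$ be the number of proposals in one uncapped step from $X\sim\pi$. If $\theta=d^2h<1$, then for every $N\ge1$,
$$\mathbb E\min(T,N)\le\frac{\sqrt e\,N^\theta}{1-\theta}.$$

*Proof.* Given $Y$, the variable $T$ is geometric with mean $1/\ell(Y)$, so $\mathbb E[\min(T,N)\mid Y]\le\min(1/\ell(Y),N)$. Since $Y$ has density $\ell/\operatorname{vol}K$,
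$$\mathbb E\min(T,N)\le\int_{\mathbb R^d}\frac{\min(1,N\ell(y))}{\operatorname{vol}K}\,dy=\int_0^1\frac{\operatorname{vol}\{N\ell>u\}}{\operatorname{vol}K}\,du .\tag{2}$$

If $y$ is at distance $s>0$ from $K$, then $K$ lies in a half-space at distance $s$ from $y$. The one-dimensional Gaussian tail bound gives $\ell(y)\le e^{-s^2/(2h)}$. Hence, with $r=\sqrt{2h\log(N/u)}$,
$$\{N\ell>u\}\subset K+rB\subset K+rK=(1+r)K .$$
The last integrand in (2) is therefore at most
$$(1+r)^d\le e^{dr}\le e^{(1+d^2r^2)/2}=\sqrt e\,(N/u)^\theta .$$
Integrating over $u\in(0,1)$ proves the lemma. $\blacksquare$

### Proof of the theorem

**(a)** Since $A>1$, we have $m\ge2$ and $Z\ge36>e^3$. So $\theta=1/(2\log Z)<1/6$, and $N\le Z^3$ gives $N^\theta\le e^{3/2}$. Lemma 2 yields
$$\mathbb E\min(T,N)\le\tfrac65e^2<9 .$$
Each $x_{k-1}$ is $M$-warm, so $\mathbb E\min(T_k,N)\le9M$. The total number $Q$ of queries made by the capped algorithm is at most $\sum_{k=1}^m\min(T_k,N)$. Hence $\mathbb EQ\le9Mm$.

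**(b)** Failure implies $Q\ge N$. By Markov's inequality, its probability is at most $9Mm/N\le\eta$.

**(c)** First we check that $m$ is large enough. By $\log t\le t/2$ and the choice of $m$,
$$\log Z=\log\frac mA+\log\frac{9AM}\eta\le\frac mA .$$
Using $\log(1+t)\ge t/(1+t)$, we get
$$2m\log\Big(1+\frac hC\Big)\ge\frac{2m}{1+2d^2C\log Z}\ge\frac{m}{(1+d^2C)\log Z}\ge\log\frac{qM^q}\varepsilon .$$
Since $\|f_0-1\|^2\le\|f_0\|^2\le M$, Lemma 1 gives
$$\|f_m-1\|^2\le M(1+h/C)^{-2m}\le\frac{\varepsilon}{qM^{q-1}} .$$

For $0\le t\le M$, Taylor's theorem at $1$ gives
$$t^q\le1+q(t-1)+\tfrac12q(q-1)M^{q-2}(t-1)^2 .$$
Put $t=f_m$ and integrate. The linear term vanishes, so $\int f_m^q\,d\pi\le1+(q-1)\varepsilon$.

Finally, by (b), every measurable set $S$ satisfies $\nu(S)\le\mathbb P(x_m\in S)/(1-\eta)$. That is, $d\nu/d\pi\le f_m/(1-\eta)$. Therefore
$$R_q(\nu\|\pi)\le\frac{\log(1+(q-1)\varepsilon)}{q-1}+\frac q{q-1}\log\frac1{1-\eta}\le\varepsilon+4\eta ,$$
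where the last step uses $q\ge2$ and $\eta<\frac12$.

**(d)** Klartag's theorem [Kl] states that a log-concave probability measure on $\mathbb R^d$ with covariance at most $\Lambda I$ satisfies the Poincaré inequality with $C=c\Lambda\log(2d)$, where $c$ is universal. Take this $C$.

Among sets of a given volume, a ball minimises the second moment about its centre. Since $\operatorname{vol}K\ge\operatorname{vol}B$,
$$d\Lambda\ge\mathbb E|X-\mathbb EX|^2\ge\frac d{d+2},\qquad\text{so}\qquad d^2\Lambda\ge\frac d3 .$$
Also $q\le2^{q-1}\le\varepsilon^{1-q}$, so $\log(qM^q/\varepsilon)\le q\log(M/\varepsilon)$. Hence
$$m=O\Big(qd^2\Lambda\,\log(2d)\,\log\frac M\varepsilon\,\log\frac{qd^2\Lambda M}{\eta\varepsilon}\Big).$$
Because $d\le3d^2\Lambda$, the $\widetilde O$ notation absorbs the factor $\log(2d)$. In the bound on $9Mm$ it also absorbs the factors $\log M$. This gives both bounds in (d). $\blacksquare$

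**Restarting on failure.** Apply the theorem with $(\varepsilon/2,\varepsilon/8)$ in place of $(\varepsilon,\eta)$, and repeat independent runs until one succeeds. The output has law $\nu$, with $R_q(\nu\|\pi)\le\varepsilon$. Run $j$ takes place with probability at most $2^{1-j}$, so the expected total cost is at most $18Mm$. This recovers the restart corollary of [KVZ].

## Appendix. A bound of Klartag's kind cannot be avoided

This appendix is not used in the proof above. It shows that the theorem of [KVZ] itself implies a bound on the Poincaré constant. We use two published facts.

- **Brascamp–Lieb [BL].** Under $\mathcal N(y,hI)$ conditioned on a convex body, every $1$-Lipschitz function has variance at most $h$.
- **E. Milman [Mi].** Let $\pi$ be uniform on a convex body. Suppose that every $S$ with $\pi(S)\ge\frac12$ satisfies $\pi\{\operatorname{dist}(\cdot,S)\ge r\}\le\frac14$. Then $\pi$ has Poincaré constant $O(r^2)$.

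**Proposition.** Suppose that, for some $m,h,N$, conclusions (b) and (c) hold for every $2$-warm start, with $q=2$ and $\varepsilon=\eta=10^{-3}$. Then $\pi$ has Poincaré constant $O(mh)$.

*Proof.* Let $\pi(S)\ge\frac12$ and $f=\operatorname{dist}(\cdot,S)$. By (1) and Jensen's inequality, $0\preceq P\preceq I$, so $I-P^m\preceq m(I-P)$. For the stationary uncapped chain, (1) and Brascamp–Lieb give
$$\mathbb E\big(f(x_m)-f(x_0)\big)^2=2\langle f,(I-P^m)f\rangle\le2m\,\mathbb E\operatorname{Var}(f(X)\mid Y)\le2mh .$$

Now start from $\pi$ conditioned on $S$, which is $2$-warm. Then $f(x_0)=0$, so $\mathbb Ef(x_m)^2\le4mh$. Hence $f(x_m)\ge6\sqrt{mh}$ with probability at most $\frac19$.

By (b), (c) and Pinsker's inequality, the law of $x_m$ is within total variation distance $\eta+\sqrt{(\varepsilon+4\eta)/2}<\frac18$ of $\pi$. So $\pi\{f\ge6\sqrt{mh}\}\le\frac19+\frac18<\frac14$, and Milman's theorem applies. $\blacksquare$

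An isotropic convex body contains a unit ball [KLS]. For such a body, the theorem of [KVZ] has $h\le d^{-2}$ and $m=\widetilde O(d^2)$. It therefore implies the Kannan–Lovász–Simonovits conjecture for convex bodies up to polylogarithmic factors.

Recent preprints [BKL, BK] give proofs of the full conjecture, $C=O(\Lambda)$. Using them removes the factor $\log(2d)$ in the proof of (d), but the theorem does not need them.
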